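\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\scat}{{\rm sc}}
\newcommand{\NP}{{\mathsf{NP}}}
\newcommand\pcase[1]{\medskip\par\noindent\textbf{#1}}

\begin{document}
\title{A Short Proof for Scattering Number and Hamilton-Connectivity of Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}\noindent
Broersma, Fiala, Golovach, Kaiser, Paulusma and Proskurowski proved that an interval graph is $k$-Hamilton-connected if and only if its scattering number is at most $-(k+1)$. This extended the characterizations of path covers and Hamilton cycles due to Hung and Chang. We give a short, self-contained proof of all three characterizations. It rests on one fact: the scattering number does not increase if we delete the interval that ends first and cut back its earliest-ending neighbor so that this neighbor now ends first. The rest is a single induction on the number of vertices. The same fact gives short proofs of the theorem of Broersma et al.\ on spanning staves and of their linear time bound for computing the scattering number.
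\end{abstract}

\section{Introduction}\label{s:intro}

The {\sc Hamilton Cycle} problem is $\NP$-complete in general, but Keil~\cite{Ke85} solved it in linear time on interval graphs. On this class the only obstruction to a Hamilton cycle is the obvious one, namely a vertex cut that leaves too many components. The same is true for small path covers and for Hamilton-connectivity. We show that these facts follow from two short lemmas. We first fix our terminology, and then describe the earlier proofs and our own.

\subsection{Terminology}\label{s-term}

All graphs $G=(V,E)$ are finite and simple, with $n=|V|$ and $m=|E|$. We write $N(v)$ for the set of neighbors of a vertex $v$, and $c(G)$ for the number of components of $G$. A possibly empty set $S\subset V$ is a {\em vertex cut} if $c(G-S)\ge 2$. The {\em scattering number}, introduced by Jung~\cite{Ju78}, is
\[
\scat(G)=\max\{c(G-S)-|S| \;:\; S \mbox{ is a vertex cut of } G\},
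\]
with $\scat(G)=-\infty$ for complete graphs. A vertex cut that attains the maximum is a {\em scattering set}.

A {\em path cover} is a family of vertex-disjoint paths that together contain all vertices. A graph is {\em Hamilton-connected} if any two distinct vertices are the ends of a Hamilton path. It is {\em $k$-Hamilton-connected} if it is Hamilton-connected after the deletion of any set of at most $k$ vertices. A {\em spanning $p$-stave} between two vertices consists of $p$ internally disjoint paths that join these vertices and together contain all vertices.

An {\em interval graph} has a {\em model} that assigns a closed real interval $[\ell(v),r(v)]$ to each vertex $v$, so that two vertices are adjacent exactly when their intervals meet. We always assume that a model has been fixed. A vertex $v$ is {\em leftmost} if $r(v)$ is minimum, and {\em rightmost} if $\ell(v)$ is maximum. Ties are allowed.

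\subsection{Known Results}\label{s-known}

{\it Hamilton cycles and path covers.}
The algorithms of Keil~\cite{Ke85}, Manacher, Mankus and Smith~\cite{MMS90}, Arikati and Pandu Rangan~\cite{AP90} and Damaschke~\cite{Da93} are greedy: they extend a path by an available interval that ends as early as possible. Hung and Chang~\cite{HC11} gave algorithms that also produce a vertex cut as a certificate, and obtained parts (i) and (ii) of Theorem~\ref{t-char} below. Deogun, Kratsch and Steiner~\cite{DKS97} proved part (ii) for the larger class of cocomparability graphs.

\medskip\noindent
{\it Hamilton-connectivity.}
Part (iii) is due to Broersma et al.~\cite{BFGKPP}. Their algorithm grows many paths at once in order to build a spanning stave. When one of the paths gets stuck, a six-part lemma on the history of the run is applied repeatedly to recover a vertex cut. A spanning $3$-stave is then turned into a Hamilton path with prescribed ends, by four cases and a reordering lemma from~\cite{Da93}.

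Li and Wu~\cite{LW15} developed another route as part of a much broader theory. They study {\em thick} Hamiltonian vertex orderings, that is, Hamilton paths in which each vertex has many later neighbors. They show that such an ordering forces many spanning properties, including properties in which a linear forest is prescribed. For interval graphs they show that many of these properties are equivalent to the existence of a thick ordering, using the greedy (normal) path algorithm and forward degree sequences. Their work and~\cite{BFGKPP} are the closest to ours.

\subsection{Our Results}\label{s-ours}

We give a new proof of the following theorem, which is Theorem~1 of~\cite{BFGKPP}.

\begin{theorem}[\cite{BFGKPP,HC11}]\label{t-char}
Let $k$ be an integer and let $G$ be an interval graph, with at least three vertices if $k=0$.
\begin{enumerate}[\quad(i)]
\item For $k\ge 1$, $\scat(G)\le k$ if and only if $G$ has a path cover with at most $k$ paths.
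\item For $k=0$, $\scat(G)\le k$ if and only if $G$ has a Hamilton cycle.
\item For $k\le -1$, $\scat(G)\le k$ if and only if $G$ is $-(k+1)$-Hamilton-connected.
\end{enumerate}
\end{theorem}

The condition on the number of vertices only excludes $K_1$ and $K_2$ from (ii). The proof occupies Sections~\ref{s-trunc} and~\ref{s-char} and uses no outside result. In Section~\ref{s-algo}, which is not needed for Theorem~\ref{t-char}, we also reprove the other two results of~\cite{BFGKPP}: the characterization of spanning staves and the $O(m+n)$ time bound for the scattering number.

\subsection{Our Proof Method}\label{s-method}

Instead of running a greedy algorithm and analyzing its history, we turn one greedy step into an operation on the graph, which we call {\em truncation}. It removes one vertex and does not increase the scattering number (Lemma~\ref{l-trunc}). Hence we can use induction, and the only vertex cut to which we ever apply the hypothesis directly is the neighborhood of a leftmost vertex. The induction produces a Hamilton cycle through a prescribed linear forest (Lemma~\ref{l-forest}), and this one statement gives all three parts of Theorem~\ref{t-char}. It needs no staves, no reordering of paths and no case distinction on the positions of the two ends.

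The choice of the earliest-ending neighbor is the classical greedy rule mentioned above. Counting later neighbors and prescribing linear forests are ideas present in~\cite{LW15}, and we do not claim the conclusion of Lemma~\ref{l-forest} as new. Linear forests that may contain non-edges are used by Ku\v{z}el, Ryj\'a\v{c}ek and Vr\'ana~\cite{KRV12}. Our contribution is the truncation lemma, which we have not seen elsewhere, and the direct induction that it makes possible.

\section{Truncation and the Scattering Number}\label{s-trunc}

A vertex is {\em simplicial} if its neighbors form a clique. Putting a deleted simplicial vertex back into a graph cannot merge two components, so it cannot decrease their number. In particular, as noted in~\cite{BFGKPP}, {\em no scattering set contains a simplicial vertex}, since dropping that vertex from the set would give a better vertex cut.

Let $G$ be a non-complete interval graph and let $a$ be a leftmost vertex. The interval of each neighbor of $a$ contains the point $r(a)$, so $a$ is simplicial. As $G$ is not complete, $a$ has a non-neighbor. Thus $N(a)$ is a vertex cut, and
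\begin{equation}\label{e-deg}
\deg(a)\ge 2-\scat(G).
\end{equation}

Suppose that $a$ is not isolated. Let $b$ be a neighbor of $a$ with $r(b)$ minimum, and let $u$ be a leftmost vertex of $G-a$; possibly $u=b$. Then
\[
\ell(b)\le r(a)\le r(u)\le r(b).
\]
The {\em truncation} $G^*$ of $G$ at $a$ is the interval graph obtained by deleting $a$ and replacing the interval of $b$ by $[\ell(b),r(u)]$. Both $b$ and $u$ are leftmost in $G^*$, and they are equal or adjacent in $G^*$. The graph $G^*$ is a spanning subgraph of $G-a$, and the edges it has lost are the edges $bv$ with $r(u)<\ell(v)\le r(b)$. Here and below, $N$, $\ell$ and $r$ refer to $G$.

\begin{lemma}\label{l-trunc}
$\scat(G^*)\le\scat(G)$.
\end{lemma}

\begin{proof}
We may assume that $G^*$ is not complete. Let $S$ be a scattering set of $G^*$. The vertices $b$ and $u$ are simplicial in $G^*$, so neither is in $S$.

\pcase{Case 1:} $u\ne b$ and $N(a)\subseteq S\cup\{b\}$.
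The graph $G-(S\cup\{b\})$ consists of $G^*-S-b$ and the isolated vertex $a$. Deleting $b$ from $G^*-S$ destroys no component, because the component of $b$ also contains $u$. Hence $c(G-(S\cup\{b\}))\ge c(G^*-S)+1$, and the vertex cut $S\cup\{b\}$ shows that $\scat(G)\ge\scat(G^*)$.

\pcase{Case 2:} otherwise.
Consider any lost edge $bv$ with $v\notin S$. Then $r(u)<r(b)$, so $u\ne b$, and therefore $a$ has a neighbor $w\notin S\cup\{b\}$. By the choice of $b$,
\[
\ell(w)\le r(a)\le r(u)<\ell(v)\le r(b)\le r(w).
\]
So $w$ is a common neighbor of $b$ and $v$ in $G^*-S$. Thus restoring the lost edges merges no components of $G^*-S$, and neither does restoring the simplicial vertex $a$. Hence $c(G-S)\ge c(G^*-S)$, and the vertex cut $S$ shows that $\scat(G)\ge\scat(G^*)$.\qed
\end{proof}

\section{Hamilton-connectivity}\label{s-char}

A {\em linear forest on $V$} is a set $F$ of pairs of vertices such that the graph $(V,F)$ is a disjoint union of paths. The pairs need not be edges of $G$. An {\em $F$-cycle} of $G$ is a Hamilton cycle of $(V,E\cup F)$ that uses all pairs of $F$.

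We show that $\scat(G)\le -h$ allows us to prescribe any $h$ pairs. For the sake of the induction, we allow one more pair at a leftmost vertex.

\begin{lemma}\label{l-forest}
Let $h\ge 0$, let $G$ be an interval graph with $n\ge 3$ and $\scat(G)\le -h$, and let $a$ be a leftmost vertex. Let $F$ be a linear forest on $V$ with at most $h+1$ pairs, of which at most $h$ avoid $a$. Then $G$ has an $F$-cycle.
\end{lemma}

\begin{proof}
We use induction on $n$. If $G$ is complete, we join the paths of $(V,F)$ cyclically. Otherwise $\deg(a)\ge h+2$ by~(\ref{e-deg}). So $n\ge 4$, and $b$ and $G^*$ are defined.

As long as $a$ lies in fewer than two pairs of the forest, we add to the forest an edge of $G$ at $a$, as follows. Call a vertex {\em blocked} if it is an inner vertex of a path of the current forest, or the other end of the path that starts at $a$. A path with $e$ pairs contains at most $e$ blocked vertices, and the current forest has at most $h+1$ pairs. Hence some neighbor $w$ of $a$ is not blocked; we take $w=b$ if possible. The edge $aw$ joins ends of two different paths, and we add it.

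We end with a linear forest $F^+$ that has at most $h+2$ pairs, two of which, say $xa$ and $ay$, contain $a$. Replacing these two by the pair $xy$ gives a linear forest $F^*$ on $V\setminus\{a\}$ with at most $h+1$ pairs.

We claim that at most $h$ pairs of $F^*$ avoid $b$. If no edge was added, then $|F^*|=|F|-1\le h$. If an edge was added, then either we added $ab$ or $b$ was blocked. In both cases $b$ lies in a pair of $F^+$, and hence in a pair of $F^*$. This proves the claim.

The vertex $b$ is leftmost in $G^*$, and $\scat(G^*)\le -h$ by Lemma~\ref{l-trunc}. By induction, $G^*$ has an $F^*$-cycle. Replace its pair $xy$ by the path $xay$. Since $G^*$ is a subgraph of $G$ and $F\subseteq F^+\subseteq E\cup F$, the result is an $F$-cycle of $G$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{t-char}]
The theorem is clear for complete graphs, so let $G$ be non-complete. In part (iii) we write $q=-(k+1)\ge 0$.

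First suppose that $\scat(G)\le k$. If $k\le 0$, then $n\ge 3$ by~(\ref{e-deg}).

For (ii), apply Lemma~\ref{l-forest} with $h=0$ and $F=\emptyset$.

For (i), add $k$ new vertices whose intervals contain all the old intervals. Every vertex cut of the new graph contains the new vertices, so its scattering number is $\scat(G)-k\le 0$. By (ii) it has a Hamilton cycle. Deleting the new vertices from this cycle leaves at most $k$ paths, which cover $G$.

For (iii), let $R=\{x_1,\dots,x_j\}$ with $0\le j\le q$, and let $s,t\in V\setminus R$ be distinct. Apply Lemma~\ref{l-forest} with $h=q+1$, where $F$ consists of the $j+1$ pairs of the path $sx_1\dots x_jt$. The rest of the $F$-cycle is a Hamilton path of $G-R$ between $s$ and $t$.

\medskip
The converse implications are standard and hold in every graph. Let $S$ be a vertex cut; we need $c(G-S)\le |S|+k$. Deleting $S$ from a path cover with at most $k$ paths leaves at most $|S|+k$ paths, and deleting $S$ from a Hamilton cycle leaves at most $|S|$ paths. This settles (i) and (ii).

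For (iii), choose $R\subseteq S$ with $|R|=\min\{q,|S|\}$, and let $T=S\setminus R$. As $G-R$ is Hamilton-connected, it has a Hamilton path with $\min\{2,|T|\}$ ends in $T$. If $|T|\le 2$, this path shows that $G-S$ is connected, which is false. So $|T|\ge 3$ and $|R|=q$. Deleting $T$ from the path leaves at most $|T|-1=|S|+k$ paths.\qed
\end{proof}

\section{Spanning Staves and a Linear-Time Algorithm}\label{s-algo}

We now derive the remaining results of~\cite{BFGKPP} from Lemma~\ref{l-trunc}. The vertices called $u_1$ and $u_n$ there are a leftmost and a rightmost vertex of a particular model.

\begin{theorem}[\cite{BFGKPP}]\label{t-stave}
Let $p\ge 1$, and let $G$ be a non-complete interval graph with a leftmost vertex $a$ and a rightmost vertex $z$. Then $G$ has a spanning $p$-stave between $a$ and $z$ if and only if $\scat(G)\le 2-p$.
\end{theorem}

\begin{proof}
We have $r(a)<\ell(z)$, as otherwise every interval would contain $r(a)$. So in a non-complete interval graph, a leftmost and a rightmost vertex are distinct and non-adjacent.

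We first prove the following claim by induction on the number of vertices. {\em Let $H$ be an interval graph with $\scat(H)\le 2-p$ and with a rightmost vertex $z$. Let $T\subseteq V(H)\setminus\{z\}$ be a set of $p$ vertices that includes a leftmost vertex $a$. Then $V(H)$ is covered by $p$ paths, one from each vertex of $T$ to $z$, that pairwise meet only in $z$.}

This is clear if $H$ is complete. Otherwise $a$ has at least $p$ neighbors by~(\ref{e-deg}), so it has a neighbor $y\notin T$. Take $y=b$ if $b\notin T$. The set $(T\setminus\{a\})\cup\{y\}$ contains the leftmost vertex $b$ of $H^*$ and avoids $z$, which is still rightmost in $H^*$. By Lemma~\ref{l-trunc} we may apply induction to this set in $H^*$. Prepending $a$ to the path that starts at $y$ proves the claim.

Now suppose that $\scat(G)\le 2-p$. Apply the claim to $G^*$ and a set of $p$ neighbors of $a$ that includes $b$. Prepending $a$ to all $p$ paths gives the stave.

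For the converse we count as in~\cite{BFGKPP}. Take a spanning $p$-stave and a scattering set $S$. The vertices $a$ and $z$ are simplicial, so they are not in $S$. The intervals of each path of the stave cover $[r(a),\ell(z)]$, and every interval meets this segment. As $G-S$ is disconnected, the $i$th path therefore contains some number $s_i\ge 1$ of vertices of $S$. Deleting them leaves at most $s_i-1$ pieces of this path that contain neither $a$ nor $z$. Hence $c(G-S)\le 2+\sum_i(s_i-1)=2+|S|-p$.\qed
\end{proof}

For the algorithm we sharpen Lemma~\ref{l-trunc} to a recurrence. If the leftmost vertex $a$ is isolated, we define $G^*=G-a$ and $\varepsilon=1$. Otherwise $G^*$ is as before and $\varepsilon=0$.

\begin{lemma}\label{l-rec}
If $G$ is not complete, then $\scat(G)=\max\{2-\deg(a),\ \scat(G^*)+\varepsilon\}$.
\end{lemma}

\begin{proof}
The inequality ``$\ge$'' follows from~(\ref{e-deg}) and Lemma~\ref{l-trunc}, together with the fact that an isolated vertex $a$ adds one component for every vertex cut of $G-a$.

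For ``$\le$'', let $S$ be a scattering set of $G$; then $a\notin S$. If $a$ is not isolated in $G-S$, then $c(G^*-S)\ge c(G-a-S)\ge c(G-S)$, so $\scat(G^*)\ge\scat(G)$. Hence we may assume that $N(a)\subseteq S$. If $c(G-S)=2$, then $\scat(G)\le 2-\deg(a)$. Otherwise $G^*-S=G-a-S$ has $c(G-S)-1\ge 2$ components, which settles the case $\varepsilon=1$. If $\varepsilon=0$, then $b\in S$ and $b$ is simplicial in $G^*$, so the vertex cut $S\setminus\{b\}$ of $G^*$ shows that $\scat(G^*)\ge\scat(G)$.\qed
\end{proof}

\begin{corollary}[\cite{BFGKPP}]\label{c-scat}
For a non-complete interval graph $G$, the scattering number and a scattering set can be found in $O(m+n)$ time. So can the largest $k$, if any, for which $G$ is $k$-Hamilton-connected.
\end{corollary}

\begin{proof}
The algorithm of Booth and Lueker~\cite{BL76} yields a model with end points in $\{1,\dots,n\}$ in $O(m+n)$ time. Bucket sort the vertices by $r$. Let $G_1=G$, with a leftmost vertex $a_1$. While $G_i$ is not complete, let $G_{i+1}$ be $G_i^*$, formed at $a_i$. As $a_{i+1}$ take the vertex $b$ of this step, or a leftmost vertex of $G_{i+1}$ if $a_i$ is isolated.

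In $G_i$, only the interval of $a_i$ can differ from the original one. So a leftmost vertex $u$ of $G_i-a_i$ is found by a pointer that moves forward through the sorted list and skips $a_1,\dots,a_i$. One scan of the adjacency list of $a_i$ in $G$ finds its neighborhood $N_i$ in $G_i$ and the vertex $b$. Moreover, $G_i$ is complete exactly when $|N_i|=n-i$. The total time is $O(m+n)$. Lemma~\ref{l-rec} now gives all values $\scat(G_i)$, from the last to the first.

Let $j$ be the smallest index with $\scat(G_j)=2-|N_j|$; the last non-complete graph of the sequence shows that $j$ exists. Then $N_j$ is a scattering set of $G_j$. For $i=j-1,\dots,1$ we have $\scat(G_i)=\scat(G_{i+1})+\varepsilon$. So a scattering set of $G_{i+1}$ becomes one of $G_i$ if we add $b$ in Case~1 of the proof of Lemma~\ref{l-trunc}, and leave it unchanged in Case~2 or when $a_i$ is isolated. If the set is stored as a bit vector, each such step takes $O(1+|N_i|)$ time. The last assertion follows from Theorem~\ref{t-char}.\qed
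\end{proof}

\section{Future Work}\label{s-con}

Broersma et al.~\cite{BFGKPP} asked whether their algorithms extend to circular-arc graphs and to cocomparability graphs. Our argument does not apply there as it stands, because such graphs need not have a simplicial vertex; the $4$-cycle belongs to both classes. Is there a substitute for Lemma~\ref{l-trunc} in either class?

The {\em toughness} of a graph is the minimum of $|S|/c(G-S)$ over all vertex cuts $S$. Case~1 of Lemma~\ref{l-trunc} trades one vertex for one component, which preserves the difference of the two numbers but not their ratio. Does a weighted form of truncation give an equally simple recurrence for the toughness of interval graphs?

\end{document}
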